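\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Torus}{\mathbb{T}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\scal}{\mathrm{R}}

\title{The generalized Geroch conjecture via scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brendle, Hirsch and Johne proved that positive $m$-intermediate curvature
excludes stable weighted slicings of order $m$ whenever $n(m-2) \leq m^2-2$,
and deduced that $M^{n-m} \times \Torus^m$ carries no metric of positive
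$m$-intermediate curvature for $n \leq 7$. We give a short proof of their
results. It consists of the classical descent identity for scalar curvature,
the Gauss equation of the bottom slice, and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

By the Bonnet--Myers theorem, a single circle factor in a closed manifold rules
out positive Ricci curvature. Geroch's conjecture states that a product of $n$
circles cannot even have positive scalar curvature. It was proved by R.~Schoen
and S.-T.~Yau \cite{SY79} for $3 \leq n \leq 7$, and by M.~Gromov and
H.~B.~Lawson \cite{GL80} in general. S.~Brendle, S.~Hirsch and F.~Johne
\cite{BHJ} found a curvature condition which corresponds to $m$ circle factors:

\begin{definition}[Intermediate curvature] \ \\
Let $(N^n,g)$ be a Riemannian manifold and $1 \leq m \leq n-1$. For an
orthonormal basis $e_1, \dots, e_n$ of a tangent space, consider the sum of
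sectional curvatures
\[
 \mathcal{C}_m(e_1, \dots, e_m) = \sum_{p=1}^m \sum_{q=p+1}^n \Rm_N(e_p,e_q,e_p,e_q).
\]
The metric has positive $m$-intermediate curvature if all these sums are positive.
\end{definition}

Thus $\mathcal{C}_1$ is the Ricci curvature, $\mathcal{C}_2$ is the bi-Ricci
curvature of Y.~Shen and R.~Ye \cite{ShenYe}, and $2\,\mathcal{C}_{n-1}$ is the
scalar curvature. The obstruction in \cite{BHJ} comes from a variant of the
minimal slicings of R.~Schoen and S.-T.~Yau \cite{SY17}:

\begin{definition}[Stable weighted slicing] \ \\
A stable weighted slicing of order $m$ is a chain
$\Sigma_m \subset \dots \subset \Sigma_0 = N$ of non-empty, closed, orientable,
smooth manifolds with positive weights $\rho_k \in C^\infty(\Sigma_k)$, such
that $\rho_0 = 1$ and the following holds for $1 \leq k \leq m$:
\begin{itemize}
\item $\Sigma_k$ is a two-sided embedded hypersurface of $\Sigma_{k-1}$ which is
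critical and stable for the functional
$\Sigma \mapsto \int_\Sigma \rho_{k-1} \, d\mu$.
\item $\rho_k = \rho_{k-1} v_k$ on $\Sigma_k$, where $v_k > 0$ is a first
eigenfunction of the corresponding stability operator.
\end{itemize}
\end{definition}

We prove the two main theorems of \cite{BHJ} in their original generality. The
first one has no upper bound on the dimension.

\begin{theorem}[Obstruction to slicings, {\cite[Theorem 1.4]{BHJ}}] \ \\
Let $1 \leq m \leq n-1$ and $n(m-2) \leq m^2-2$. If a closed orientable
Riemannian manifold $(N^n,g)$ has a stable weighted slicing of order $m$, then
it does not have positive $m$-intermediate curvature.
\label{thm:obstruction}
\end{theorem}

The dimension condition is equivalent to $(m-2)(n-m-2) \leq 2$. The left-hand
side is an integer not exceeding $(n-4)^2/4$, so the condition holds whenever
$2 \leq n \leq 7$. When it fails, K.~Xu \cite{Xu} has constructed metrics of
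positive $m$-intermediate curvature on $\Sphere^{n-m} \times \Torus^m$.

\begin{theorem}[Topological obstruction, {\cite[Theorem 1.5]{BHJ}}] \ \\
Let $1 \leq m \leq n-1$ and $n \leq 7$. Let $N^n$ and $M^{n-m}$ be closed
orientable manifolds, and let $F: N \to M \times \Torus^m$ have non-zero degree.
Then every metric on $N$ has a stable weighted slicing of order $m$, and no
metric on $N$ has positive $m$-intermediate curvature.
\label{thm:existence}
\end{theorem}

Taking the identity map, after passing to an orientable cover of $M$, gives:

\begin{corollary}[Generalized Geroch conjecture] \ \\
If $M^{n-m}$ is closed, $1 \leq m \leq n-1$ and $n \leq 7$, then no metric on
$M \times \Torus^m$ has positive $m$-intermediate curvature.
\label{cor:geroch}
\end{corollary}

The proof in \cite{BHJ} adds up the normal Ricci curvatures of the slices and
expands the sum by iterated Gauss equations. The errors are controlled by a
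gradient estimate with recursively related coefficients, and by three separate
inequalities for the top, intermediate and bottom slices. J.~Chen and H.~Hong
\cite{ChenHong} recently gave a second proof of Corollary \ref{cor:geroch}, in
which each slice inherits a spectral bound on intermediate curvature. Their
argument uses an algebraic inequality of S.~Chen \cite{Chen}, a case-by-case
check of the constants, and the spectral Bonnet--Myers theorem of G.~Antonelli
and K.~Xu \cite{AX}.

Our observation is that only scalar curvature needs to be followed down the
slicing. Let $A$ and $\vec H$ be the second fundamental form and the mean
curvature vector of the bottom slice $\Sigma_m$, viewed as a submanifold of
codimension $m$ in $N$. On its normal space, the Gauss equation reads
\[
 2\,\mathcal{C}_m = \scal_N - \scal_{\Sigma_m} + |\vec H|^2 - |A|^2.
\]
At a minimum point of $\rho_m$, the usual descent argument shows that
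$\scal_{\Sigma_m} - \scal_N$ is at least a certain sum of squares. We show that
these squares already dominate $|\vec H|^2 - |A|^2$. The reason is that, by the
first variation formula, each component of $\vec H$ is a sum of just $m-1$ of
the quantities being squared. This count, Lemma \ref{lem:count}, replaces all
four estimates of \cite{BHJ} mentioned above.

The descent identity itself, Lemma \ref{lem:descent}, is known, and we include
its proof. It goes back to R.~Schoen and S.-T.~Yau \cite{SY79, SY17}. For the
weighted form see S.~Brendle and P.-K.~Hung \cite{BH}, and in particular
T.-K.~A.~Chow \cite[Section 2]{Chow}, who records the same sum of squares on the
way to a rigidity theorem for scalar curvature.

Section \ref{sec:prelim} fixes notation and collects the classical formulae.
Theorem \ref{thm:obstruction} is proved in Section \ref{sec:slicings}. In
Section \ref{sec:existence} we derive Theorem \ref{thm:existence} by the
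standard minimization argument.

\section{The Gauss equation and the variation of weighted area}
\label{sec:prelim}

For a Riemannian manifold $X$ we write $D_X$, $\Delta_X$ and $\scal_X$ for the
gradient, the Laplacian and the scalar curvature. A submanifold
$\Sigma \subset X$ has second fundamental form $A(Y,Z) = (D_Y Z)^\perp$ and mean
curvature vector $\vec H = \tr A$. For a hypersurface with unit normal $\nu$ we
put $h_\Sigma = -\langle A, \nu \rangle$ and $H_\Sigma = \tr h_\Sigma$.

\begin{lemma}[Gauss equation in codimension $m$] \ \\
Let $\Sigma \subset X^n$ be a submanifold of codimension $m$, and let
$e_1, \dots, e_m$ be an orthonormal basis of its normal space at some point.
At this point,
\[
 2\,\mathcal{C}_m(e_1, \dots, e_m) = \scal_X - \scal_\Sigma + |\vec H|^2 - |A|^2.
\]
\label{lem:gauss}
\end{lemma}

\begin{proof}
Let $e_{m+1}, \dots, e_n$ be an orthonormal basis of the tangent space of
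$\Sigma$, and put $s = \sum_{p,q > m} \Rm_X(e_p,e_q,e_p,e_q)$. As noted in
\cite[Remark 1.2]{BHJ}, the definition of $\mathcal{C}_m$ gives
$\scal_X = 2\,\mathcal{C}_m + s$. Tracing the Gauss equation twice gives
$\scal_\Sigma = s + |\vec H|^2 - |A|^2$. Now subtract.
\end{proof}

Next, let $\varphi \in C^\infty(X)$, and let $\Sigma \subset X$ be a closed
two-sided hypersurface. Under a variation with velocity $f\nu$, the weighted
area $\int_\Sigma e^\varphi \, d\mu$ has derivative
$\int_\Sigma (H_\Sigma + \langle D_X \varphi, \nu \rangle) f e^\varphi \, d\mu$.
Hence $\Sigma$ is critical if and only if
\begin{equation}
 H_\Sigma + \langle D_X \varphi, \nu \rangle = 0.
 \label{eq:critical}
\end{equation}
The derivatives of $H_\Sigma$ and $\nu$ are
$-\Delta_\Sigma f - (|h_\Sigma|^2 + \Ric_X(\nu,\nu)) f$ and $-D_\Sigma f$. So
the second variation at a critical point is
$\int_\Sigma f (Lf) \, e^\varphi \, d\mu$, with the stability operator
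\begin{equation}
 Lf = -\Delta_\Sigma f - \langle D_\Sigma \varphi, D_\Sigma f \rangle - Vf,
 \qquad
 V = |h_\Sigma|^2 + \Ric_X(\nu,\nu) - (D_X^2 \varphi)(\nu,\nu).
 \label{eq:operator}
\end{equation}
Stability means that the first eigenvalue of $L$ is nonnegative.

\section{Scalar curvature of stable weighted slicings}
\label{sec:slicings}

We work with the weighted scalar curvature of G.~Perelman \cite{Perelman},
\[
 S(X,\varphi) = \scal_X - 2 \Delta_X \varphi - |D_X \varphi|^2.
\]

\begin{lemma}[Descent identity] \ \\
Suppose that $\Sigma \subset X$ satisfies \eqref{eq:critical} and that
$L e^w = \lambda e^w$. Then, along $\Sigma$,
\[
 S(\Sigma, \varphi + w) = S(X,\varphi) + |h_\Sigma|^2 + |D_\Sigma w|^2 + 2\lambda.
\]
\label{lem:descent}
\end{lemma}

\begin{proof}
Lemma \ref{lem:gauss} in codimension one, together with \eqref{eq:critical}, gives
\begin{align*}
 \scal_X &= \scal_\Sigma + 2\Ric_X(\nu,\nu) + |h_\Sigma|^2 - H_\Sigma^2, \\
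 \Delta_X \varphi &= \Delta_\Sigma \varphi + (D_X^2 \varphi)(\nu,\nu) - H_\Sigma^2, \\
 |D_X \varphi|^2 &= |D_\Sigma \varphi|^2 + H_\Sigma^2.
\end{align*}
The terms $H_\Sigma^2$ cancel in $S(X,\varphi)$, so that
\[
 S(\Sigma,\varphi) - S(X,\varphi) = |h_\Sigma|^2 - 2V.
\]
By \eqref{eq:operator}, the eigenvalue equation says that
$-\Delta_\Sigma w - \langle D_\Sigma \varphi, D_\Sigma w \rangle
= V + \lambda + |D_\Sigma w|^2$. Therefore
\[
 S(\Sigma,\varphi+w) - S(\Sigma,\varphi)
 = -2\Delta_\Sigma w - 2\langle D_\Sigma \varphi, D_\Sigma w \rangle - |D_\Sigma w|^2
 = 2V + 2\lambda + |D_\Sigma w|^2.
\]
The lemma is the sum of the last two displays.
\end{proof}

For the rest of this section, fix a stable weighted slicing of order $m$ in
$(N^n,g)$. Let $\nu_k$ and $h_{\Sigma_k}$ be the unit normal and the second
fundamental form of $\Sigma_k$ in $\Sigma_{k-1}$. Put $w_k = \log v_k$, so that
$\log \rho_k = w_1 + \dots + w_k$ on $\Sigma_k$. We apply
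Lemma \ref{lem:descent} to each inclusion $\Sigma_k \subset \Sigma_{k-1}$ and
add. The eigenvalues are nonnegative and $\rho_0 = 1$, so on $\Sigma_m$ we find
\begin{equation}
 S(\Sigma_m, \log \rho_m) \geq \scal_N + \mathcal{Q},
 \qquad \text{where} \quad
 \mathcal{Q} = \sum_{k=1}^m \left( |h_{\Sigma_k}|^2 + |D_{\Sigma_k} w_k|^2 \right).
 \label{eq:descent}
\end{equation}
From now on, $A$ and $\vec H$ refer to the inclusion $\Sigma_m \subset N$.

\begin{lemma}[Extrinsic curvature of the bottom slice] \ \\
If $n(m-2) \leq m^2-2$, then $\mathcal{Q} \geq |\vec H|^2 - |A|^2$ at every
point of $\Sigma_m$.
\label{lem:count}
\end{lemma}

\begin{proof}
Fix $x \in \Sigma_m$. The vectors $\nu_{k+1}, \dots, \nu_m$ form an orthonormal
basis of the orthogonal complement of $T_x \Sigma_m$ in $T_x \Sigma_k$. Let
$A_k$ be the restriction of $h_{\Sigma_k}$ to $T_x \Sigma_m$. Since $\nu_k$ is
tangent to $\Sigma_{k-1}$, we have $A_k = -\langle A, \nu_k \rangle$. Thus
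$|A|^2 = \sum_k |A_k|^2$ and $|\vec H|^2 = \sum_k (\tr A_k)^2$.

For $1 \leq j < k \leq m$ put
\[
 a_{jk} = h_{\Sigma_j}(\nu_k,\nu_k),
 \qquad
 a_{kj} = \langle D_{\Sigma_j} w_j, \nu_k \rangle.
\]
Then $|h_{\Sigma_j}|^2 \geq |A_j|^2 + \sum_{k>j} a_{jk}^2$ and
$|D_{\Sigma_j} w_j|^2 \geq \sum_{k>j} a_{kj}^2$. Summing over $j$ gives
\begin{equation}
 \mathcal{Q} \geq |A|^2 + \sum_{k=1}^m \sum_{j \neq k} a_{kj}^2.
 \label{eq:squares}
\end{equation}
Moreover, $H_{\Sigma_k} = \tr A_k + \sum_{j>k} a_{kj}$ and
$\langle D_{\Sigma_{k-1}} \log \rho_{k-1}, \nu_k \rangle = \sum_{j<k} a_{kj}$.
So equation \eqref{eq:critical} for the slice $\Sigma_k$ becomes
\begin{equation}
 \tr A_k + \sum_{j \neq k} a_{kj} = 0.
 \label{eq:row}
\end{equation}

If $m = 1$, this says that $\vec H = 0$, and we are done. If $m \geq 2$, the sum
in \eqref{eq:row} has $m-1$ terms, so
$(\tr A_k)^2 \leq (m-1) \sum_{j \neq k} a_{kj}^2$ by Cauchy--Schwarz. Likewise
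$|\vec H|^2 \leq (n-m) |A|^2$, as $\Sigma_m$ has dimension $n-m$. Now
\eqref{eq:squares} yields
\[
 \mathcal{Q} + |A|^2 - |\vec H|^2
 \geq \left( \frac{2}{n-m} + \frac{1}{m-1} - 1 \right) |\vec H|^2
 = \frac{m^2-2-n(m-2)}{(n-m)(m-1)} \, |\vec H|^2 \geq 0. \qedhere
\]
\end{proof}

\begin{remark}[Origin of the count] \ \\
Equation \eqref{eq:row} is suggested by the warped products of
D.~Fischer-Colbrie and R.~Schoen \cite{FCS} and of M.~Gromov and H.~B.~Lawson
\cite{GL83}. It states that $\Sigma_k \times \Torus^{k-1}$ is minimal in
$\Sigma_{k-1} \times \Torus^{k-1}$ for the metric
$g + \sum_{j<k} v_j^2 \, dt_j^2$. In this sense every slice is a minimal
hypersurface of dimension $(n-m) + (m-1)$. The splitting of the trace which is
used for the top slice in \cite[Section 3]{BHJ} therefore works for all slices.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
We use Lemma \ref{lem:gauss}, Lemma \ref{lem:count} and \eqref{eq:descent}, in
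this order. At every point of $\Sigma_m$ they give
\[
 2\,\mathcal{C}_m(\nu_1, \dots, \nu_m)
 \leq \scal_N - \scal_{\Sigma_m} + \mathcal{Q}
 \leq -2\Delta_{\Sigma_m} \log \rho_m - |D_{\Sigma_m} \log \rho_m|^2.
\]
Since $\Sigma_m$ is closed, $\rho_m$ attains a minimum. At a minimum point the
right-hand side is nonpositive, and hence so is
$\mathcal{C}_m(\nu_1, \dots, \nu_m)$.
\end{proof}

\section{Construction of stable weighted slicings}
\label{sec:existence}

The construction is that of R.~Schoen and S.-T.~Yau \cite{SY79, SY17}. As in
\cite{BHJ}, it relies on the existence and regularity of area-minimizing
hypersurfaces, for which we refer to \cite{FF}, \cite{Federer} and
\cite[Chapter 7]{Simon}:

\begin{theorem}[Area-minimizing hypersurfaces] \ \\
Let $X$ be a closed oriented Riemannian manifold of dimension $2 \leq d \leq 7$.
Each non-zero class in $H_{d-1}(X;\Z)$ contains an integral cycle of least mass.
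This cycle is a finite sum, with positive integer multiplicities, of pairwise
disjoint, closed, connected, oriented, smooth embedded hypersurfaces.
\label{thm:gmt}
\end{theorem}

Each of these hypersurfaces is two-sided. It is also critical and stable for
area, because it can be varied while the others stay fixed.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Fix a metric $g$ on $N$. After a homotopy, $F$ is smooth. Let
$\omega_1, \dots, \omega_m$ be the pull-backs under $F$ of the coordinate
one-forms of $\Torus^m = \mathbb{R}^m/\Z^m$, and let $\Omega$ be the pull-back
of a volume form of $M$. These forms are closed, and each $\omega_k$ has integer
periods. We construct oriented slices $\Sigma_k$ and weights $\rho_k$
inductively, subject to
\begin{equation}
 \int_{\Sigma_k} \omega_{k+1} \wedge \dots \wedge \omega_m \wedge \Omega \neq 0.
 \label{eq:pairing}
\end{equation}
For $\Sigma_0 = N$ and $\rho_0 = 1$ this holds because $\deg F \neq 0$.

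Let $1 \leq k \leq m$, and suppose that $\Sigma_{k-1}$ and $\rho_{k-1}$ are
given. Let $\sigma \in H_{n-k}(\Sigma_{k-1};\Z)$ be the Poincar\'e dual of the
class of $\omega_k|_{\Sigma_{k-1}}$. By the induction hypothesis, the form
$\omega_{k+1} \wedge \dots \wedge \omega_m \wedge \Omega$ has non-zero integral
over $\sigma$. Apply Theorem \ref{thm:gmt} to $\sigma$ and the metric
$\rho_{k-1}^{2/(n-k)} g$ on $\Sigma_{k-1}$, in which the area of a hypersurface
$\Sigma$ equals $\int_\Sigma \rho_{k-1} \, d\mu$. At least one component of the
minimizer satisfies \eqref{eq:pairing}, and we call it $\Sigma_k$. It is
critical and stable for the weighted area. As it is closed and connected, its
stability operator has a positive first eigenfunction $v_k$, and we set
$\rho_k = \rho_{k-1} v_k$.

After $m$ steps we have a stable weighted slicing of order $m$. Since
$n \leq 7$ implies $n(m-2) \leq m^2-2$, Theorem \ref{thm:obstruction} shows that
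$g$ does not have positive $m$-intermediate curvature.
\end{proof}

\end{document}
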